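\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title[Cherednik algebras as fixed rings]{The inverse Galois problem for Cherednik algebras up to an abelian kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_c$ be a simple spherical rational Cherednik algebra of a complex reflection group $W$. We prove that if $B_c$ is the fixed ring of a finite group $\Gamma$ acting on a domain, then $\Gamma$ has an abelian normal subgroup $N$ such that $\Gamma/N$ is a quotient of $W/W_c$, where $W_c$ is an explicit reflection subgroup. Every quotient of $W/W_c$ occurs. The subgroup $N$ cannot be omitted: we give counterexamples to a theorem and a conjecture of Tikaradze.
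\end{abstract}
\maketitle

\section{Introduction and main results}

The inverse Galois problem for a simple $\C$-domain $B$ asks which finite groups $\Gamma$ act faithfully, by $\C$-algebra automorphisms, on some $\C$-domain $R$ with fixed ring $B$. The equation $B=R^\Gamma$ will always refer to this situation. Solvable groups were treated by Smith \cite{Sm} for the first Weyl algebra, and by Cannings and Holland \cite{CH} for differential operators on curves. Tikaradze \cite{T1} brought reduction modulo $p$ to the problem. For a simple spherical Cherednik algebra $B_c$, the main theorem of \cite{T2} (see also \cite{T3}) asserts that $\Gamma$ is a quotient of the \'etale fundamental group of the smooth locus of the center of $B_c$ modulo $p$. It is conjectured in [\cite{T2}, Remark 2.2] that $\Gamma$ is a quotient of the reflection group.

We show that both statements are false, and that both become true after dividing $\Gamma$ by an abelian normal subgroup. We then determine, for every reflection group and every parameter, exactly which quotients arise and what the corresponding rings are.

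Let $W$ be a complex reflection group acting on $\h=\C^n$. For a reflection hyperplane $H=\ker\alpha_H$, let $W_H$ be its pointwise stabilizer, a cyclic group of order $\ell_H$. For $0\le j<\ell_H$, let $e_{H,j}\in\C W_H$ be the idempotent of the character by which $W_H$ acts on $\alpha_H^{-j}$. A parameter is a $W$-invariant family $c=(c_{H,j})$ of complex numbers with $c_{H,0}=0$. The rational Cherednik algebra $H_c\subset D(\h^{reg})\rtimes W$ of \cite{EG} is generated by $\C[\h]$, $W$ and the Dunkl operators
$$\nabla_\eta=\partial_\eta+\sum_H\frac{\alpha_H(\eta)}{\alpha_H}\sum_j\ell_Hc_{H,j}e_{H,j},\qquad \eta\in\h.$$
This differs from the parametrization in \cite{T2} by a linear change of $c$. The spherical subalgebra is $B_c=\mathbf{e}H_c\mathbf{e}\subset D(\h^{reg}/W)$, where $\mathbf{e}$ is the symmetrizer of $W$.

Put $\lambda_{H,j}=j/\ell_H-c_{H,j}$. Let $d_H$ be the number of translations of $\C/\Z$ that preserve the multiset $\{\lambda_{H,j}\bmod\Z\}_j$. Then $d_H$ divides $\ell_H$. Define a normal subgroup of $W$ by
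$$W_c=\langle w^{d_H}:\ w\in W_H,\ H\text{ a reflection hyperplane}\rangle.$$
This subgroup is due to Simental \cite{Si}, who used it to classify Harish-Chandra bimodules of full support; see also Losev \cite{L}. We call an algebra a \emph{filtered quantization} if it has an ascending $\mathbb{N}$-filtration whose associated graded algebra is a finitely generated commutative domain. Our main result is the following.

\begin{theorem}\label{main}
Let $B_c$ be simple.
\begin{enumerate}
\item For every normal subgroup $W'$ of $W$ containing $W_c$, there is an explicit domain $R_c(W')\subset D(\h^{reg}/W')$ such that $B_c=R_c(W')^{W/W'}$.
\item If $B_c=R^\Gamma$, then there are an abelian normal subgroup $N\subset\Gamma$ and a subgroup $W'$ as in (1), with compatible isomorphisms
$$\Gamma/N\cong W/W',\qquad R^N\cong R_c(W').$$
\item In (2) one can take $N=1$ if and only if $R$ is a filtered quantization.
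\end{enumerate}
\end{theorem}

This solves the problem completely in two cases. A group with no nontrivial abelian normal subgroup occurs if and only if it is a quotient of $W/W_c$. An arbitrary finite group occurs, with $R$ a filtered quantization, if and only if it is a quotient of $W/W_c$.

For $W=S_n$ we have $W_c=1$ if $c\in\Z$, and $W_c=S_n$ otherwise. So for every nonintegral $c$, rational or not, $\Gamma$ is abelian, and it is trivial if $R$ is a filtered quantization. For a generalized Weyl algebra $A(v)$, the group $W/W_c$ is the group of translations of $\C/\Z$ preserving the multiset of roots of $v$.

The abelian kernel does occur.

\begin{theorem}\label{example}
Let $m$ be even and let $W=G(m,m,2)$ be the dihedral group of order $2m$. Then $B_0=R^\Gamma$, where $\Gamma$ is the binary dihedral group of order $2m$. The group $\Gamma$ is not a quotient of $W$. For $p\nmid 2m$, it is not a quotient of the \'etale fundamental group of the smooth locus of the center of $B_0$ modulo $p$.
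\end{theorem}

For instance, the quaternion group occurs for the Weyl group of type $B_2$. The example is modelled on the mystic reflection groups and cocycle twists of \cite{BB,KKZ,BBJM}. The faulty step in \cite{T2} is located in Remark \ref{gap}.

Next comes the corrected form of [\cite{T2}, Theorem 1.1]. We prove it for general conical quantizations, as proposed in [\cite{T2}, Remark 2.3], and without assuming that $R$ remains a domain modulo $p$. A \emph{base change} is a homomorphism $S\to\kk$ from a finitely generated ring of definition $S\subset\C$ to an algebraically closed field of characteristic $p>0$. Reductions are denoted by the subscript $\kk$.

\begin{theorem}\label{modp}
Let $A$ be a simple filtered quantization such that $\Gr A$ is normal, with degree zero part $\C$. Assume that the reductions $A_\kk$ are finite over their centers, and let $A=R^\Gamma$. If $S$ is large enough, then for every base change the following holds. The ring $R_\kk$ is prime, the subgroup $N\subset\Gamma$ acting trivially on its center is abelian, and $\Gamma/N$ is a quotient of the \'etale fundamental group of the Azumaya locus of $A_\kk$.
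\end{theorem}

Finally, we bound the abelian kernel. The base changes in the next theorem exist for infinitely many $p$ by [\cite{T2}, Lemma 2.1].

\begin{theorem}\label{order}
Let $B_c=R^\Gamma$ be simple, let $S$ be large enough, and let $S\to\kk$ be a base change sending all $c_{H,j}$ into $\mathbb{F}_p$. Then $|\Gamma|$ divides $\varrho^2|W|$, where $\varrho$ is the Goldie rank of $R_\kk$. In particular, if $R_\kk$ is a domain, then $|\Gamma|$ divides $|W|$.
\end{theorem}

We do not obtain a complete list of the groups with $N\neq1$; see Remark \ref{open}. The main new tool is Lemma \ref{key}, which rules out, uniformly in $p$, finite-dimensional $\Gamma$-stable algebras in the centralizer of $A_\kk$.

\section{Proofs}

We start in the setting of Theorem \ref{modp}. Write $\deg$ for the filtration degree on $A$, and put $\tr=\sum_{g\in\Gamma}g$. The first lemma is standard; compare [\cite{T1}, Lemma 4].

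\begin{lemma}\label{galois}
The ring $R$ is simple, the centralizer of $A$ in $R$ is $\C$, and there are finitely many $a_i,b_i\in R$ such that, for all $g\in\Gamma$ and $r\in R$,
\begin{equation}\label{G}
\sum_ia_ig(b_i)=\delta_{g,1},\qquad r=\sum_ia_i\tr(b_ir)=\sum_i\tr(ra_i)b_i.
\end{equation}
\end{lemma}

\begin{proof}
A nonzero ideal $I\subset R$ contains the nonzero $\Gamma$-stable ideal $\bigcap_g g(I)$, which meets $A$ nontrivially by the Bergman--Isaacs theorem \cite{M}. So $R$ is simple. Its center is a field whose invariants lie in $Z(A)=\C$, hence equals $\C$. If $g=\Ad u$, then a power of $u$ is a scalar, so $u$ is a scalar because $R$ is a domain.

Thus $\Gamma$ acts by outer automorphisms. Therefore $R\rtimes\Gamma$ is simple, and the centralizer of $R$ in it is $\C$ [\cite{M}, Chapter 2]. The ideal generated by $\sum_g g$ contains $1$. This gives the first identity in \eqref{G}, and the others follow from it. They show that $R\rtimes\Gamma=\End(R_A)$. If $u\in R$ centralizes $A$, then right multiplication by $u$ lies in this ring and commutes with $R$. Hence $u\in\C$.
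\end{proof}

By \eqref{G}, $R$ is a finitely generated projective $A$-module on both sides. If $N\subset\Gamma$ is normal, the elements $\sum_{g\in N}g(a_i)$ and $|N|^{-1}\sum_{g\in N}g(b_i)$ satisfy \eqref{G} for the action of $\Gamma/N$ on $R^N$.

Choose $S\ni1/|\Gamma|$ and a model $A_S$ such that the graded pieces of $\Gr A_S$ are free over $S$ and every $\Gr A_\kk$ is a normal domain. After enlarging $S$, the module $R_S=\sum_i a_iA_S$ is a $\Gamma$-stable ring containing $1$ and the $b_i$, and $\tr(R_S)=A_S$. Then $R_\kk^\Gamma=A_\kk$, and \eqref{G} holds in $R_\kk$.

The ring $R_\kk$ is Noetherian and satisfies a polynomial identity. The trace of its nilradical is a nilpotent ideal of $A_\kk$, so the nilradical is zero by \eqref{G}. Hence the quotient ring $Q$ of $R_\kk$ is a finite product of simple algebras that are finite over their centers.

We claim that $Q^\Gamma$ is the quotient division ring $Q(A_\kk)$. Nonzero elements of $A_\kk$ are regular in $R_\kk$ by projectivity, so $Q(A_\kk)\subset Q^\Gamma$. Conversely, for $q\in Q^\Gamma$ the nonzero $\Gamma$-stable right ideal $\{r\in R_\kk:qr\in R_\kk\}$ contains a nonzero element of $A_\kk$, by \eqref{G}. So $q\in Q(A_\kk)$.

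\begin{lemma}\label{key}
After enlarging $S$, the following holds for every base change. If $E\subset Q$ is a finite-dimensional $\Gamma$-stable $\kk$-subalgebra that commutes with $A_\kk$, then $E=\kk$.
\end{lemma}

\begin{proof}
Let $u,u'\in E$ and $a,a'\in R_\kk$. Since $\tr(ua)\in Q(A_\kk)$ commutes with $u'$, we have
\begin{equation}\label{trick}
\tr(ua)\tr(u'a')=\tr\bigl(u'\tr(ua)a'\bigr)=\sum_{g\in\Gamma}\tr\bigl(u'g(u)\cdot g(a)a'\bigr).
\end{equation}
Hence $M=\tr(ER_\kk)$ is a subring of $Q(A_\kk)$. It contains $A_\kk$ and is a finite right $A_\kk$-module, so $zM\subset A_\kk$ for some nonzero central $z\in A_\kk$. Extend $\deg$ to $Q(A_\kk)$. Then $\Gr M$ is a ring lying between $\Gr A_\kk$ and $(\Gr z)^{-1}\Gr A_\kk$. Normality gives $\Gr M=\Gr A_\kk$, and induction on the degree gives $M=A_\kk$. Thus all $\tr(ua_i)$ lie in $A_\kk$, and $E\subset R_\kk$ by \eqref{G}.

Write $g(a_i)a_i=\sum_ja_jc_{g,i,j}$ with $c_{g,i,j}\in A_S$, and let $C$ bound the degrees of these finitely many coefficients. Note that $C$ does not depend on the base change. Let $\nu$ be the maximum of $\deg\tr(ua_i)$ over all $u\in E$ and all $i$. It is finite because $E$ is finite-dimensional. By \eqref{trick},
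$$\tr(ua_i)^2=\sum_{g,j}\tr\bigl(ug(u)a_j\bigr)c_{g,i,j}.$$
Since $ug(u)\in E$ and $\Gr A_\kk$ is a domain, we get $2\nu\le\nu+C$. So every $u\in E$ has the form $\sum f_ib_i$ with $f_i\in A_\kk$ and $\deg f_i\le C$.

Let $x_j$ be finitely many generators of $A_S$. On tuples of elements $f_i\in A_S$ of degree at most $C$, consider the map
$$\Phi:(f_i)_i\longmapsto\Bigl(\tr\bigl([x_j,\textstyle\sum_i f_ib_i]\,a_l\bigr)\Bigr)_{j,l}.$$
Its values have bounded degree, so we may regard it as a map of free $S$-modules of finite rank. After localizing $S$ its cokernel is free, and then its kernel commutes with base change. If $(f_i)\in\ker\Phi$, then $\sum f_ib_i\in\C\cap R_S=S$ by Lemma \ref{galois}. Therefore every $u\in E$ lies in $\kk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modp}]
Apply Lemma \ref{key} to the span of the central idempotents of $Q$. It shows that $Q$ is simple, so $R_\kk$ is prime. Let $F$ be the center of $Q$. By the Skolem--Noether theorem,
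$$\tilde N=\{u\in Q^\times:\Ad u\in N\}$$
is a central extension of $N$ by $F^\times$. This group is $\Gamma$-stable and commutes with $A_\kk$. Its center has finite index, so its commutator subgroup is finite by Schur's theorem. By Lemma \ref{key}, the span of the commutator subgroup is $\kk$. Hence $N$ is abelian.

The algebra $Q^N$ is finite-dimensional over $F$. It is semisimple by the nilradical argument above, applied to $\Gamma/N$, and so it is simple by Lemma \ref{key}. Let $K'\supset F$ be its center. The group $\Gamma/N$ acts faithfully on $K'$, so Galois descent gives
\begin{equation}\label{descent}
Q^N=Q(A_\kk)\otimes_KK',\qquad K=(K')^\Gamma=Z(Q(A_\kk)).
\end{equation}
In particular $Z=Z(A_\kk)$ is central in $T=R_\kk^N$. Over the Azumaya locus we therefore have $T=A_\kk\otimes_ZZ_1$, where $Z_1=T\cap K'$ is the centralizer of $A_\kk$. By \eqref{G}, the map $x\otimes y\mapsto(xg(y))_g$ is an isomorphism $T\otimes_{A_\kk}T\to\prod_{\Gamma/N}T$. Over the Azumaya locus, $Z_1$ is thus finite projective over $Z$, and $Z_1\otimes_ZZ_1\cong\prod_{\Gamma/N}Z_1$. So it defines a Galois covering with group $\Gamma/N$. The covering is connected because $Z_1$ is a domain.
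\end{proof}

From now on $B=B_c$. By the PBW theorem, $\Gr B=\C[\h\oplus\h^*]^W$, both for the filtration by total degree and for the filtration by the order of differential operators. The reductions of $B$ are finite over their centers [\cite{BFG}, Theorem 9.1.1], so Theorem \ref{modp} applies. We always assume $1/|W|\in S$. Put $O=\C[\h]^W=\C[f_1,\dots,f_n]$, let $\delta\in O$ be the discriminant, and put $Y_0=\h^{reg}/W$. Then $B[\delta^{-1}]=D(Y_0)$.

Choose one hyperplane $H$ in each $W$-orbit, and a point $x\in H$ with stabilizer $W_H$. We drop $H$ from the notation. The completion of $O$ at the image of $x$ is $\hat O=\C[[z,s]]$, where $z=\alpha^\ell$ and $s=(s_1,\dots,s_{n-1})$ are $W_H$-invariant affine coordinates vanishing at $x$. For an $O$-module $M$ write $\hat M=\hat O\otimes_OM$. Let $\theta=z\partial_z$. Every element of $\hat D=\hat O\otimes_OD(Y_0)$ has a unique expansion $\sum_{m\ge m_0}z^mP_m(\theta)$, where the $P_m$ are polynomials with coefficients in $\C[[s]]\langle\partial_s\rangle$, of bounded order. Put
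$$v(\theta)=\prod_j(\theta-\lambda_j),\qquad v_m(\theta)=v(\theta)v(\theta-1)\cdots v(\theta-m+1).$$
The next lemma is a form of the completion theorem of Bezrukavnikov and Etingof [\cite{BE}, Theorem 3.2].

\begin{lemma}\label{local}
An element $\sum z^mP_m(\theta)$ of $\hat D$ lies in $\hat B$ if and only if $v_m$ divides $P_{-m}$ for all $m>0$. An element of $D(Y_0)$ lies in $B$ if and only if it lies in $\hat B$ for every $H$. The same statements hold over $\kk$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in\hat O\otimes_O\C[\h]$ be the idempotent of $x$. The terms of $\varepsilon\nabla_\eta$ coming from hyperplanes other than $H$ have coefficients regular at $x$. Hence $\varepsilon\hat H_c\varepsilon$ is the completed Cherednik algebra of $(W_H,\h)$, and $\hat B$ is its spherical subalgebra.

Take $\eta$ with $\alpha(\eta)=1$ and $\partial_\eta s_i=0$, and let $\nabla$ be the corresponding Dunkl operator for $W_H$. On invariant functions, $\alpha\nabla=\ell\theta$ and $\nabla^\ell=\ell^\ell y$, where $y=z^{-1}v(\theta)$. By the PBW theorem, $\hat B$ is spanned over $\hat O$ by the monomials in $y,\theta,\partial_s$. Since $y^m=z^{-m}v_m(\theta)$, the first claim follows.

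The second claim holds because $B$ is a projective $O$-module, and an element of $O[\delta^{-1}]$ lying in every $\hat O$ has no poles. The proof over $\kk$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $Y=\h^{reg}/W'$. The ramification index $e=[W_H:W_H\cap W']$ divides $d_H$. The algebra $\hat O\otimes_OD(Y)$ is a product of copies of $\hat D[z^{1/e}]$, whose elements have expansions as above with $m\in\frac1e\Z$. For $t\in\C$ put
$$\mu(t)=\#\{j:t-\lambda_j\in\Z_{\ge0}\}.$$
Let $\hat B^{(e)}\subset\hat D[z^{1/e}]$ consist of the elements such that, for all $m$ and $t$, the polynomial $P_m$ vanishes at $t$ to order at least $\mu(t)-\mu(t+m)$. This is a subring, because
$$z^mP(\theta)\cdot z^{m'}P'(\theta)=z^{m+m'}P(\theta+m')P'(\theta).$$
It is stable under the automorphisms of $\hat D[z^{1/e}]$ that multiply $z^{1/e}$ by an $e$-th root of unity. The order of $v_m$ at $t$ is $\mu(t)-\mu(t-m)$, so $\hat B^{(e)}\cap\hat D=\hat B$ by Lemma \ref{local}. Since $e$ divides $d_H$, for every large $m\in\frac1e\Z$ there is a permutation $\pi$ with $\lambda_j+m-\lambda_{\pi(j)}\in\Z_{\ge0}$ for all $j$. Thus $\mu(t)\le\mu(t+m)$, and there is no condition on $P_m$ for large $m$.

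Define $R_c(W')$ to be the algebra of all elements of $D(Y)$ whose expansions, for every $H$ and in every factor, lie in $\hat B^{(e)}$. It is a $W/W'$-stable domain, and its fixed ring is $B$ by Lemma \ref{local}. Every element of $D(Y)$ is moved into $R_c(W')$ by left multiplication by a power of $\delta$. So the action is faithful.

(2) We first enlarge $S$ so that two further conditions hold for every normal subgroup $N\subset\Gamma$.

The first comes from the proof of [\cite{T2}, Theorem 1.1]. The element $\xi_j=f_j\otimes1-1\otimes f_j$ of $B_S\otimes_S B_S^{op}$ is locally ad-nilpotent, so it can be inverted. For the order filtration, the localization has a finitely generated commutative associated graded algebra. By generic freeness, we may assume that the finitely generated modules $R_S^N[\xi_j^{-1}]$ are free over $S$.

The second condition applies if the centralizer of $O$ in $R^N$ is noncommutative. In that case we require that two of its elements lie in $R_S$ and have nonzero commutator in every reduction.

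Now fix a base change. Let $N$ be the abelian subgroup from Theorem \ref{modp}, and put $T=R^N$. The element $f_j^p$ is central in $B_\kk$, hence in $T_\kk$ by \eqref{descent}. So $(\ad f_j)^p=0$ on $T_\kk$, and $T_\kk[\xi_j^{-1}]=0$. By freeness, $\ad f_j$ is locally nilpotent on $T$. The centralizer of $O_\kk$ in $Q(B_\kk)$ is the field generated by the $f_j$ and the $(\partial/\partial f_j)^p$. By \eqref{descent}, its centralizer in $Q^N$ is therefore commutative. By the second condition, the centralizer of $O$ in $T$ is commutative.

It follows that $T[\delta^{-1}]$ exists and is a simple domain, and that the centralizer $\mathcal{C}$ of $O$ in it is commutative. Kashiwara's equivalence for the diagonal of $Y_0\times Y_0$ gives
$$T[\delta^{-1}]=\mathcal{C}\otimes_{O[\delta^{-1}]}D(Y_0).$$
Hence $\mathcal{C}$ is finite over $\mathcal{C}^\Gamma=O[\delta^{-1}]$, and $\Gamma/N$ acts faithfully on it. For $1\ne g\in\Gamma/N$, the nonzero ideal of $\mathcal{C}$ generated by $(g-1)\mathcal{C}$ is stable under commutators with vector fields. By simplicity of $T[\delta^{-1}]$, it is the unit ideal. So $Y=\spec\mathcal{C}$ is a connected \'etale Galois covering of $Y_0$ with group $\Gamma/N$, and $T[\delta^{-1}]=D(Y)$.

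Let $e$ be the ramification index of $Y\to Y_0$ along the image of $H$. We claim that $e$ divides $d_H$. By Abhyankar's lemma, $\hat{\mathcal{C}}$ is a product of copies of $\hat O[z^{\pm1/e}]$. Let $\varepsilon$ be the idempotent of one copy. By Taylor's formula, $\hat T$ is a subring of $\hat O\otimes_OD(Y)$. Its fixed ring is $\hat B$, and it contains $\varepsilon z^{M\pm1/e}$ for some integer $M>0$. For $m>2M$, take the $\Gamma/N$-trace of
$$\varepsilon z^{M-1/e}\cdot z^{-m}v_m(\theta)\cdot\varepsilon z^{M+1/e}\in\hat T.$$
We obtain $z^{2M-m}v_m(\theta+M+1/e)\in\hat B$. By Lemma \ref{local}, $v_{m-2M}(\theta)$ divides $v_m(\theta+M+1/e)$. Let $n(\kappa)$ be the number of $\lambda_j$ in the class $\kappa\in\C/\Z$. Counting the roots in this class gives
$$(m-2M)\,n(\kappa)\le m\,n(\kappa+1/e).$$
Letting $m\to\infty$, we get $n(\kappa)\le n(\kappa+1/e)$ for all $\kappa$. Equality must hold, and the claim follows.

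In particular $e$ divides $\ell_H$. So the pullback of $Y$ to $\h^{reg}$ is unramified along all the hyperplanes. It is trivial, by purity and the simple connectedness of $\h$. Thus $Y=\h^{reg}/W'$ for a normal subgroup $W'$ with $W/W'\cong\Gamma/N$. The claim says that $W'\supset W_c$.

It remains to compare the subrings $T$ and $T'=R_c(W')$ of $D(Y)$. Both are finite right $B$-modules by Lemma \ref{galois}, and both localize to $D(Y)$. Hence the bimodule $(T+T')/(T\cap T')$ is killed on the left by a power of $\delta$. Its left annihilator is a nonzero ideal of the simple ring $B$, so $T=T'$.

(3) Suppose that $R$ is a filtered quantization. We may assume that every $\Gr R_\kk$ is a commutative domain. An element $1\ne g\in N$ acts on $R_\kk$ as $\Ad u$, with $u\in R_\kk$ after clearing a central denominator. It has an eigenvector $r$ with eigenvalue $\zeta\ne1$. Then $ur=\zeta ru$, which is impossible in such a ring. So $N=1$.

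Conversely, for the order filtration, $\Gr R_c(W')$ is a commutative domain. The map $r\mapsto(\tr(ra_i))_i$ embeds the Rees module of $R_c(W')$, up to a shift, in a finite free module over the Noetherian Rees algebra of $B$. So $\Gr R_c(W')$ is finite over $\Gr B$.
\end{proof}

For the remaining proofs, let $V$ be the Frobenius twist of $\h_\kk\oplus\h_\kk^*$, and put $L=\kk(V)$. The group $W$ acts freely on $V$ outside a subset of codimension two, and affine space has no nontrivial connected Galois coverings of degree prime to $p$. By purity, every subgroup $W'\subset W$ therefore has the following property.
\begin{itemize}
\item[($*$)] The field $L$ is the largest Galois extension of $L^{W'}$ that has degree prime to $p$ and is unramified at all height one primes of $\kk[V]^{W'}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{example}]
Grade the Weyl algebra $A_1=\C\langle x,\partial\rangle$ by parity, with $x$ and $\partial$ odd. Let $R$ be the space $A_1\otimes A_1$ with the product
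$$(a\otimes b)(a'\otimes b')=(-1)^{|b||a'|}aa'\otimes bb'.$$
Its associated graded algebra is a skew polynomial ring, so $R$ is a domain. Put $x_1=x\otimes1$ and $x_2=1\otimes x$, and define $\partial_1,\partial_2$ similarly. Let $\zeta$ be a primitive $m$-th root of unity. Define automorphisms of $R$ by
\begin{align*}
\gamma&:(x_1,\partial_1,x_2,\partial_2)\mapsto(\zeta x_1,\zeta^{-1}\partial_1,\zeta^{-1}x_2,\zeta\partial_2),\\
\tau&:(x_1,\partial_1,x_2,\partial_2)\mapsto(x_2,\partial_2,-x_1,-\partial_1).
\end{align*}
Then $\tau^2=\gamma^{m/2}$ and $\tau\gamma\tau^{-1}=\gamma^{-1}$. So $\Gamma=\langle\gamma,\tau\rangle$ is binary dihedral of order $2m$.

The ring $R^{\tau^2}$ is spanned by the $a\otimes b$ with $|a|=|b|$. Multiplying $a\otimes b$ by $\sqrt{-1}$ when $a$ and $b$ are both odd, and fixing it when both are even, defines an algebra isomorphism $D(\C^2)^{\{\pm1\}}\to R^{\tau^2}$. This isomorphism commutes with $\gamma$. Moreover $\tau(a\otimes b)=(-1)^{|b|+|a||b|}b\otimes a$, which equals $b\otimes a$ on $R^{\tau^2}$. Since $W$ is generated by $\gamma$ and the transposition of the coordinates, $R^\Gamma\cong D(\C^2)^W=B_0$. This algebra is simple, being the fixed ring of a finite group of outer automorphisms of a simple algebra.

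The groups $\Gamma$ and $W$ have the same order, but $\Gamma$ has one involution and $W$ has $m+1$. So $\Gamma$ is not a quotient of $W$. The center of $(B_0)_\kk$ is $\kk[V]^W$, and the last assertion follows from ($*$).
\end{proof}

\begin{remark}\label{gap}
The proof of [\cite{T2}, Theorem 1.1] relies on [\cite{T1}, Proposition 1]. There the center of $A_\kk$ is identified with that of the Morita equivalent ring $R_\kk\rtimes\Gamma$, and is concluded to be central in $R_\kk$. The two centers are isomorphic, but they need not coincide as subrings. In our example, $(x_1x_2)^p$ is central in $(B_0)_\kk$ and anticommutes with $x_1$.

The same ring contradicts [\cite{T1}, Theorem 1]. The group $(\Z/2\Z)^2$ acts on $R[x_1^{-1},x_2^{-1}]$ by sign changes, with fixed ring $D((\C^\times)^2)$. But $R[x_1^{-1},x_2^{-1}]$ has noncommuting units, so it is not of the form $D(Y)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{order}]
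We first check that $Z(B_\kk)=\kk[V]^W$, as predicted in [\cite{T2}, Remark 2.2]. This center is the intersection of $B_\kk$ with the center of $D(Y_0)_\kk$. The expansions of central elements involve only the powers $z^{pm}$. Since the $\lambda_j$ reduce into $\mathbb{F}_p$, we have $v_{pm}(\theta)=(\theta^p-\theta)^{\ell m}$. By Lemma \ref{local}, the center is thus the same as for $c=0$, namely $\kk[V]^W$.

Next, $B_\kk$ is Azumaya in codimension one. This is clear away from the discriminant. The central element $y^p$ of $\hat B_\kk$ is the same as for $c=0$, when $y=\ell^{-\ell}\partial_\eta^\ell$. So it does not vanish on the whole fiber over $x$. After it is inverted, $\hat B_\kk$ becomes a central base change of the Azumaya algebra $\kk\langle y^{\pm1},\theta,s,\partial_s\rangle\cong D(\mathbb{G}_m\times\mathbb{A}^{n-1})$. Hence the Azumaya locus meets every divisor over the discriminant.

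We use the notation from the proof of Theorem \ref{modp}, with $T=R_\kk^N$. That proof shows that, in codimension one, $T$ is Azumaya and $K'/K$ is unramified. By ($*$), $K'=L^{W'}$ for a normal subgroup $W'$ with $W/W'\cong\Gamma/N$. By \eqref{descent}, $\Delta=Q^N$ is a division algebra of degree $q=p^n$ over $K'$, because $[K':K]$ is prime to $p$. Put $Z'=\kk[V]^{W'}$.

Let $G$ be the character group of $N$, and decompose $R_\kk=\bigoplus_{\chi\in G}R_\chi$. By \eqref{G}, $R_\chi R_\psi=R_{\chi\psi}$. Choose nonzero $t_\chi\in R_\chi$ with $t_1=1$. These elements are invertible in $Q$, and $Q=\bigoplus_\chi\Delta t_\chi$. Conjugation by the $t_\chi$ defines an action of $G$ on $K'$ with fixed field $F$. If $1=\sum x_iy_i$ with $x_i\in R_\chi$ and $y_i\in R_{\chi^{-1}}$, then $\chi$ acts by $w\mapsto\sum x_iwy_i$. So $G$ preserves $Z(T)$, and hence its normalization $Z'$.

For a height one prime $\p$ of $Z'$, the order $\Lambda_\p=Z'_\p T$ is Azumaya over a discrete valuation ring, so its left ideals are principal. Write $Z'_\p R_\chi=\Lambda_\p wt_\chi$ with $w\in\Delta^\times$. Let $J_\chi$ be the divisor whose coefficient at $\p$ is the valuation of the reduced norm $\Nrd(w)$. Since $R_\chi$ is a bimodule, $wt_\chi$ conjugates $\Lambda_{\chi^{-1}\p}$ onto $\Lambda_\p$. Hence a product of local generators of $R_\chi$ and $R_\psi$ is a local generator of $R_{\chi\psi}$. This gives
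\begin{equation}\label{cob}
\operatorname{div}\Nrd(t_\chi t_\psi t_{\chi\psi}^{-1})=J_{\chi\psi}-J_\chi-\chi J_\psi.
\end{equation}

Denote perfect closures by the subscript $\infty$. The field $K'_\infty=K'\otimes_FF_\infty$ splits $\Delta$, because the Brauer group of a perfect field has no $p$-torsion. By the Skolem--Noether theorem, we can multiply each $t_\chi$ by a unit of $\Delta\otimes_FF_\infty=M_q(K'_\infty)$ so that it commutes with the matrix units. Thus $Q\otimes_FF_\infty=M_q(\mathcal{B})$, where $\mathcal{B}$ is a crossed product of $K'_\infty$ and $G$, with a normalized cocycle $\beta$. The cocycle $\beta^q$ is cohomologous to $\Nrd(t_\chi t_\psi t_{\chi\psi}^{-1})$. By \eqref{cob}, $\operatorname{div}\beta$ is a coboundary with values in $\operatorname{Div}(Z')[1/p]$.

By ($*$), the automorphisms of $Z'$ given by $G$ lift to $\kk[V]$. The pairs consisting of an element of $G$ and one of its lifts form an extension $\tilde G$ of $G$ by $W'$. Since $\kk[V]$ is a polynomial ring, $L_\infty^\times/\kk^\times=\operatorname{Div}(V)[1/p]$. So the inflation of $\beta$ to $\tilde G$ is cohomologous, in $L_\infty^\times$, to a cocycle $\omega$ with values in $\kk^\times$.

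Let $U$ be a simple module over the twisted group algebra $\kk_\omega\tilde G$. Then $L_\infty\otimes_\kk U$ is a module over the inflated crossed product. By Galois descent, its $W'$-invariants form a $\mathcal{B}$-module of dimension $\dim U$ over $K'_\infty$. The corresponding $M_q(\mathcal{B})$-module is defined over a finite purely inseparable extension of $F$. Restricting scalars, we obtain a $Q$-module of dimension $p^j\dim U$ over $K'$, for some $j$.

The simple $Q$-module has dimension $|N|/\varrho$ over $\Delta$, and this integer is prime to $p$. Hence $|N|/\varrho$ divides $\dim U$ for every $U$. As
$$\sum_U(\dim U)^2=|\tilde G|=|W'||N|,$$
we conclude that $|N|$ divides $\varrho^2|W'|$. Therefore $|\Gamma|=|N||W/W'|$ divides $\varrho^2|W|$.
\end{proof}

\begin{remark}\label{open}
We do not know whether $R_\kk$ must be a domain. If it must, Theorem \ref{order} shows that $|\Gamma|$ always divides $|W|$, a bound attained at $c=0$. For general $R$ we neither prove nor disprove [\cite{T2}, Theorems 1.2 and 1.3], whose proofs use the statement refuted above.

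The difficulty is already present for $W=1$. Theorem \ref{main} shows that only an abelian group can have the Weyl algebra $A_n$ as its fixed ring. Together with \cite{Sm}, this excludes all nontrivial groups for $n=1$. For $n>1$ it would suffice to know that every invertible $A_n$-bimodule of finite order comes from an automorphism, a question closely related to the conjecture of Belov-Kanel and Kontsevich \cite{BK}.
\end{remark}

\end{document}
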